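\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\title{A short proof that small components of the $k$-nearest neighbour random geometric graph lie far apart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\maketitle

\begin{abstract}
Let $S_{n,k}$ be the $k$-nearest neighbour graph of a unit-intensity Poisson process in a square of area $n$. Falgas-Ravry proved that if $\Prb(S_{n,k}\textrm{ connected})>n^{-\gamma_1}$, then two small components occur close together with probability $o(n^{-c_1})$. We give a short proof from first principles. Its geometric step applies the intermediate value theorem to the nearest neighbour radius, and it needs no information about the giant component or about components near the boundary. The proof also gives the conclusion when the probability of being connected is as small as $\exp(-n^{\gamma})$, for some $\gamma>0$.
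\end{abstract}

\section{Introduction}
This paper concerns the small components that disconnect the $k$-nearest neighbour graph near its connectivity threshold. We give a short, self-contained proof of Falgas-Ravry's theorem~\cite{FR} that such components are unlikely to occur near one another.

\subsection{Definitions}
Let $\cP$ be a Poisson process of intensity $1$ in the square $S_n=[0,\sqrt n]^2$, and let $k=k(n)$ be a nonnegative integer. The graph $S_{n,k}$ has vertex set $\cP$, and two vertices are adjacent if either is among the $k$ nearest neighbours of the other. (If $\cP$ has at most $k$ elements, the graph is complete.) We ignore the null event that two distances between vertices coincide.

A \emph{point} is any element of $S_n$, whereas a \emph{vertex} is an element of $\cP$. A region is \emph{empty} if it contains no vertex. Distances and diameters are Euclidean, and all asymptotic estimates are uniform in $k$.

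\subsection{Previous work on the $k$-nearest neighbour model}
Xue and Kumar~\cite{XK} showed that $S_{n,k}$ becomes connected when $k$ has order $\log n$. Balister, Bollob\'as, Sarkar and Walters~\cite{BBSW05,BBSW09} located the threshold at $(c_\star+o(1))\log n$, for a constant $c_\star$ between $0.3043$ and $0.5139$. They also showed that in this range, with probability tending to $1$, all components but one have diameter $O(\sqrt{\log n})$. Falgas-Ravry and Walters~\cite{FRW} proved that the transition takes place in a window of bounded width.

Walters~\cite{W} showed that near the threshold the small components avoid the boundary of $S_n$, and asked whether they also avoid each other. Falgas-Ravry~\cite{FR} proved that they do, provided the probability of being connected is not too small, and applied this to obtain Poisson approximations for their number and positions. He reports that Balister obtained a similar separation result independently; we have not seen that argument.

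\subsection{Results of the paper}
Fix a constant $\lambda>0$. A particular absolute constant is used in~\cite{FR}, but its value will not matter here.

\begin{definition}
A component of $S_{n,k}$ is \emph{small} if its diameter is less than $\lambda\sqrt{\log n}$. Two small components are \emph{close} if the distance between them is less than $8\lambda\sqrt{\log n}$.
\end{definition}

Our purpose is to reprove the main theorem of~\cite{FR}.

\begin{theorem}[Falgas-Ravry]\label{main}
There are constants $\gamma_1,c_1>0$ such that, whenever $\Prb(S_{n,k}\textrm{ connected})>n^{-\gamma_1}$,
\[\Prb(S_{n,k}\textrm{ has two small, close components})=o(n^{-c_1}).\]
\end{theorem}

We obtain it from an inequality that holds for every $k$. Write
\[\nu=-\log\Prb(S_{n,k}\textrm{ connected}),\]
and let $B_K$ be the event that $S_{n,k}$ has two components whose union has diameter at most $K\sqrt{\log n}$.

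\begin{theorem}\label{global}
For every $K\geq1$ there is $c\in(0,1/2)$ such that, for all sufficiently large $n$ and all $k$,
\[\Prb(B_K)\leq \nu n^{-c}+n^{-1}.\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{global}]
If there are two small, close components, then $B_K$ occurs with $K=\max(10\lambda,1)$. The hypothesis says that $\nu<\gamma_1\log n$. So we may take $c_1=c/2$ and any $\gamma_1>0$.
\end{proof}

\begin{remark}
The same deduction works under the weaker hypothesis that $S_{n,k}$ is connected with probability at least $\exp(-n^{c/3})$.
\end{remark}

\subsection{Structure of the paper}
We keep the guiding idea of~\cite{FR}: below the lowest vertex of two nearby components there is an empty tile that can be filled without connecting the graph. The use of independent regions to compare local and global probabilities comes from~\cite{BBSW09,FRW}.

The simplification comes from treating the nearest neighbour radius as a Lipschitz function on the whole square. In Section~2 this does two jobs. First, it locates the empty tile by a single equation, replacing the search through tiles, the case analysis and the two geometric claims of~\cite{FR}. Second, it gives local events that force $S_{n,k}$ itself to be disconnected, wherever in the square they occur. We therefore need neither the local-to-global lemmas of~\cite{FRW}, nor the boundary theorem of~\cite{W}, nor the uniqueness of the large component.

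In Section~3 we sum over the tiles to prove Theorem~\ref{global}. Two crude estimates, proved there, make the numerical threshold bounds of~\cite{BBSW05} unnecessary as well. No result from the references is assumed.

\section{Proof of the local theorem}
This section is deterministic. For a region $W\subseteq S_n$ and a point $u\in S_n$, let $r_W(u)$ be the least radius of a closed disc about $u$ containing at least $k+1$ vertices of $\cP\cap W$, or $\infty$ if there is no such disc. Write $r=r_{S_n}$, so that $r\leq r_W$. The triangle inequality gives the standard Lipschitz property
\begin{equation}\label{lip}
r_W(v)\leq r_W(u)+\|u-v\|.
\end{equation}

Call two points $u,v$ \emph{$W$-separated} if
\[\|u-v\|>\max\bigl(r_W(u),r_W(v)\bigr),\]
and simply \emph{separated} if this holds with $W=S_n$. Then $W$-separated points are separated, and two distinct vertices are separated exactly when they are not adjacent. Separation also persists along rays:
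\begin{equation}\label{ray}
\text{if $y,u$ are $W$-separated and $u$ lies on the segment $yw$, then so are $y,w$.}
\end{equation}
Indeed, $\|y-w\|=\|y-u\|+\|u-w\|$ exceeds both $r_W(y)$ and $r_W(u)+\|u-w\|\geq r_W(w)$.

\begin{definition}
Let $A(W)$ be the event that $\cP\cap W$ has a nonempty proper subset $Y$ such that every $y\in Y$ is $W$-separated from every vertex of $(\cP\cap W)\setminus Y$ and from every point of $S_n\setminus W$.
\end{definition}

The event $A(W)$ depends only on $\cP\cap W$. It implies that $S_{n,k}$ is disconnected, since no edge can leave $Y$.

Now let $0<\rho\leq R\leq\sqrt n/3$, and put
\[\delta=\frac{\rho^2}{40R}\leq\frac{\rho}{40}.\]
Partition $S_n$ into equal square \emph{tiles} of side between $\delta/3$ and $\delta/2$. For a tile $Q$, let $W_Q$ be the set of points of $S_n\setminus Q$ within distance $5R$ of $Q$.

\begin{theorem}\label{local}
Suppose that $\rho\leq r\leq R$ throughout $S_n$, and that $S_{n,k}$ has two components $X,Y$ whose union has diameter at most $R$. Then there is an empty tile $Q$ for which $A(W_Q)$ occurs.
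\end{theorem}

\begin{proof}
As $\sqrt n\geq3R$, the set $X\cup Y$ is at distance at least $R$ from the top or from the bottom of $S_n$. By symmetry, assume the latter. Let $a$ be a lowest vertex of $X\cup Y$, say $a\in X$.

The function $t\mapsto r(a-(0,t))-t$ is continuous on $[0,R]$ by~\eqref{lip}. It is at least $\rho$ at $t=0$ and at most $0$ at $t=R$, so it takes the value $2\delta$. Thus there is a point $z\in S_n$, at some distance $t\leq R$ directly below $a$, with
\[r(z)=t+2\delta.\]
Since $r(z)\geq\rho$, we have $t\geq\rho/2>\delta$. Let $Q$ be the tile containing $z$. Every $w\in Q$ is within distance $\delta$ of $z$, so $w$ is strictly lower than $a$ and, by~\eqref{lip},
\begin{equation}\label{sandwich}
\|w-a\|\leq t+\delta\leq r(w)\leq t+3\delta.
\end{equation}

\medskip\noindent\emph{The tile $Q$ is empty.}
By~\eqref{sandwich}, a vertex in $Q$ would be adjacent to $a$. It would then be a vertex of $X$ lower than $a$, which is impossible.

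\medskip\noindent\emph{Every $y\in Y$ is separated from every $w\in Q$.}
Put $m=\max(r(y),t)\leq R$, and note that $\min(r(y),t)\geq\rho/2$. The vertex $y$ is no lower than $a$ and is not adjacent to $a$, so
\[\|y-z\|^2\geq\|y-a\|^2+t^2>r(y)^2+t^2\geq m^2+\rho^2/4=m^2+10R\delta\geq(m+4\delta)^2.\]
Hence $\|y-w\|>m+3\delta\geq\max(r(y),r(w))$, by~\eqref{sandwich}.

\medskip\noindent\emph{The set $Y$ witnesses $A(W)$, where $W=W_Q$.}
As $Q$ is empty, $W$ contains every vertex within distance $5R$ of $z$. All of $X\cup Y$ is within $2R$ of $z$, so $Y$ is a nonempty proper subset of $\cP\cap W$. Also, since $r\leq R$, we have $r_W=r$ at every point within $2R$ of $Y$.

Take $y\in Y$ and $w\in(\cP\setminus Y)\cup(S_n\setminus W)$. If $\|y-w\|\leq2R$, then $w$ lies in $\cP\setminus Y$ or in $Q$. So $y,w$ are separated, and hence $W$-separated. Otherwise, let $u$ be the point of the segment $yw$ at distance $2R$ from $y$. Then $y,u$ are $W$-separated because $r_W(y),r_W(u)\leq R$, and~\eqref{ray} shows that $y,w$ are too.
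\end{proof}

\section{Proof of the global theorem}
Throughout this section $K\geq1$ is fixed and $n$ is sufficiently large. We need two routine lemmas. The first disposes of small $k$, using a square version of the concentric disc construction in~\cite[Lemma~4]{BBSW09}; see also~\cite{BBSW05,XK}.

\begin{lemma}\label{smallk}
If $k<\frac1{100}\log n$, then $\nu\geq\sqrt n$.
\end{lemma}

\begin{proof}
Consider a $7\times7$ block of square cells of side $s=\sqrt{k+1}$. Suppose that the central cell and the $24$ outermost cells contain exactly $k+1$ vertices each, and that the remaining cells are empty. Each of these $49$ independent requirements has probability at least $e^{-(k+1)}$, so together they have probability at least $e^{-49}n^{-0.49}$.

If $y$ is a point of the central cell and $u$ is a point of an outermost cell, then $r(y),r(u)\leq\sqrt2s<2s\leq\|y-u\|$. By~\eqref{ray}, no edge leaves the central cell, so $S_{n,k}$ is disconnected. Since $S_n$ contains $\Omega(n/\log n)$ disjoint blocks, independence gives $\nu=\Omega(n^{0.51}/\log n)$.
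\end{proof}

The second lemma is the usual estimate for nearest neighbour radii; compare~\cite{BBSW05,FR}.

\begin{lemma}\label{radii}
There are constants $0<\alpha<1$ and $\beta\geq K$ such that the following holds for all $k\geq\frac1{100}\log n$. With probability $1-O(n^{-2})$, either $B_K$ fails or
\[\alpha\sqrt{\log n}\leq r\leq\beta\sqrt{\log n}\quad\text{throughout }S_n.\]
\end{lemma}

\begin{proof}
The number $N$ of vertices within distance $s$ of a fixed point $u\in S_n$ is Poisson. Its mean is at most $\pi s^2$, and is at least $\pi s^2/4$ if $s\leq\sqrt n/2$. By Markov's inequality,
\begin{align}
\Prb(r(u)\leq s)&\leq\mathbb{E}\tbinom Nk\leq(e\pi s^2/k)^k,\label{lower}\\
\Prb(r(u)>s)&\leq\mathbb{E}\,2^{k-N}\leq2^ke^{-\pi s^2/8}\qquad(s\leq\sqrt n/2).\label{upper}
\end{align}
We apply these bounds at the $O(n)$ integer points of $S_n$. By~\eqref{lip}, every value of $r$ is within $\sqrt2$ of its value at one of these points.

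Define $\eta>0$ by $4e\pi\eta^2=e^{-300}$. For $s=2\eta\sqrt k$, the bound~\eqref{lower} is $e^{-300k}\leq n^{-3}$. So with probability $1-O(n^{-2})$ we have $r\geq\eta\sqrt k$ throughout $S_n$. This gives the lower bound, with $\alpha=\eta/10$.

If $B_K$ occurs, then $r\leq K\sqrt{\log n}$ at the vertices of the two components, because each vertex has its $k$ nearest neighbours in its own component. We are therefore done if $\eta\sqrt k>K\sqrt{\log n}$. Otherwise $k\leq(K/\eta)^2\log n$. Then for a large enough constant $\beta\geq K$, the bound~\eqref{upper} with $s=\frac12\beta\sqrt{\log n}$ is at most $n^{-3}$, and the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Use the tiling of Section~2 with $\rho=\alpha\sqrt{\log n}$ and $R=\beta\sqrt{\log n}$. Set $c=\delta^2/(18\log n)$, which is a constant in $(0,1/2)$. Each tile has area at least $\delta^2/9$, so it is empty with probability at most $n^{-2c}$. If $k<\frac1{100}\log n$, then $\nu n^{-c}\geq1$ by Lemma~\ref{smallk} and there is nothing to prove. So assume $k\geq\frac1{100}\log n$.

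As $R/\delta$ is constant, each region $W_Q$ meets only a bounded number of the others. We can thus colour the tiles greedily with a constant number $C$ of colours so that tiles of the same colour have disjoint regions $W_Q$. Within a colour class $\mathcal{I}$ the events $A(W_Q)$ are independent, and each forces $S_{n,k}$ to be disconnected. Hence
\[e^{-\nu}\leq\prod_{Q\in\mathcal{I}}\bigl(1-\Prb(A(W_Q))\bigr)\leq\exp\Bigl(-\sum_{Q\in\mathcal{I}}\Prb(A(W_Q))\Bigr).\]
Taking logarithms and summing over the colours gives $\sum_Q\Prb(A(W_Q))\leq C\nu$.

Finally, $Q$ is disjoint from $W_Q$, so the event that $Q$ is empty is independent of $A(W_Q)$. By Lemma~\ref{radii} and Theorem~\ref{local},
\[\Prb(B_K)\leq\sum_Q\Prb(Q\text{ empty})\,\Prb(A(W_Q))+O(n^{-2})\leq C\nu n^{-2c}+O(n^{-2}).\]
For large $n$ this is at most $\nu n^{-c}+n^{-1}$.
\end{proof}

\end{document}
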